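\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{The Thermodynamics of Quantum Fields in 2+1 Dimensions\\
and the Limits of the Thermal $C$-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the function $C(T)$ that Castro Neto and Fradkin built from the
free energy as an analogue of Zamolodchikov's $C$ function. Above 1+1
dimensions it need not be monotonic. Appelquist, Cohen and Schmaltz
conjectured that $C_{IR}\le C_{UV}$ still holds whenever the ultraviolet
fixed point is free, and applied this to electrodynamics in 2+1
dimensions. We show that the conjecture is false in that very theory,
when the number $N$ of fermions is large. We obtain an exact expression
for the order $N^0$ part of $C_{IR}$, as a closed form plus positive
terms, and deduce analytically that
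$\lim_{N\to\infty}(C_{IR}-C_{UV})>0.028$. The violation extends to
non-Abelian gauge groups and to a range of Chern-Simons levels. We also
find what survives at leading order in $N$. For vector models with
arbitrary stable interactions, $C$ never exceeds its free value and
$C(T_1)\le\frac54\,C(T_2)$ whenever $T_1\le T_2$. The constant $5/4$ is
optimal.
\end{abstract}

\section{Introduction}

In 1+1 dimensions the central charge decreases under the renormalization
group flow \cite{zam}, and it can be read from the specific heat. Castro
Neto and Fradkin \cite{cnf} proposed to carry this idea to $d+1$
dimensions, by defining $C(T)$ as the thermal pressure divided by
$T^{d+1}$. They found the condition on the entropy under which $C$ grows
with the temperature, and argued from examples that it holds where
quantum fluctuations dominate.

Much has been learned since. In 1+1 dimensions a thermodynamic
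$C$-theorem follows from the fact that sound is slower than light
\cite{dfkw}. In 2+1 dimensions Sachdev \cite{sachdev} found that the
critical $O(N)$ model has $C=4N/5$ at large $N$, although it flows to
$N-1$ Goldstone bosons. The crossovers of this model were analyzed in
\cite{dt}. Thus even the inequality $C_{IR}\le C_{UV}$ between the two
ends of a flow can fail.

Sachdev's flow starts at an interacting fixed point. Appelquist, Cohen
and Schmaltz (ACS) \cite{acs} conjectured that $C_{IR}\le C_{UV}$ holds
for all theories that are {\it free} in the ultraviolet. They checked it
in many supersymmetric gauge theories. They also used it to exclude
chiral symmetry breaking in 2+1 dimensional electrodynamics (QED$_3$)
with four or more two-component fermions (see also \cite{aw}).

Our main result is that the ACS inequality is false in QED$_3$. With $N$
massless two-component fermions,
\begin{equation}
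C_{UV}=\frac32N+1,\qquad C_{IR}=\frac32N+c_\gamma+O(1/N),\qquad
c_\gamma>1.028 .
\label{main}
\end{equation}
The theory is super-renormalizable and no parameter has to be tuned. We
work within the standard $1/N$ expansion. The bound on $c_\gamma$ comes
from an exact identity and involves no numerical integration.

The order $N^0$ free energy has been studied before, numerically and with
conflicting outcomes. Romatschke and S\"appi \cite{rs} followed it along
the whole flow and concluded that the pressure stays below its free
value, as the conjecture would require. Kaul and Sachdev \cite{ks}, and
more precisely Diatlyk, Popov and Wang \cite{dpw}, evaluated it directly
in the conformal theory. The value in \cite{dpw}, $-0.21211735\,T^3$,
corresponds to $c_\gamma=1.1087$. That number is theirs, and it already
indicates a violation, although we have not seen this consequence drawn.
We add the exact identity, a proof of the inequality, and a derivation of
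the conformal value as the low temperature limit of the full theory. The
last step decides between the two sets of results.

The violation is subleading in $N$, and in the usual solvable models it
has to be. We show that at $N=\infty$ every stable vector model obeys the
ACS inequality at all temperatures. It also obeys the $C$-theorem of
\cite{cnf} up to a factor $5/4$, in the classical regime as well as the
quantum one. Sachdev's example is therefore the worst case in this class.
The closest earlier results are in \cite{rom,dwr}, where the ratio of the
entropy to its free value was found to lie between $4/5$ and $1$ in
families of conformal models.

Section 2 fixes the definitions and proves a thermodynamic property that
we will need. Section 3 treats vector models at $N=\infty$. Section 4,
which can be read independently of section 3, derives (\ref{main}).
Section 5 extends it to other gauge theories, and section 6 gives our
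conclusions.

\section{The $C$ Function and Thermodynamics}

Consider a relativistic system in two space dimensions, with
$\hbar=c=k_B=1$. Let $F(T)$ be its free energy per unit area and
$P(T)=F(0)-F(T)$ its thermal pressure. We define
\begin{equation}
C(T)=\frac{2\pi}{\zeta(3)}\,\frac{P(T)}{T^3},\qquad
C_{IR}=\lim_{T\to0}C,\qquad C_{UV}=\lim_{T\to\infty}C .
\end{equation}
A massless real scalar or a free photon has $C=1$. A massless
two-component Dirac fermion has $C=3/2$.

We will say that $C$ is monotonic up to a factor $b\ge1$ if
\begin{equation}
C(T_1)\le b\,C(T_2)\qquad\mbox{for all }T_1\le T_2 .
\label{almost}
\end{equation}
The case $b=1$ is the $C$-theorem of \cite{cnf}.

An interacting system usually chooses among competing states $X$. Suppose
that $X$ costs an energy density $U(X)\ge0$ above the vacuum, with
$\inf_XU=0$. Suppose also that it has a thermal pressure $P_X(T)\ge0$
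which does not decrease with $T$, and that
\begin{equation}
P(T)=\sup_X\,\bigl[P_X(T)-U(X)\bigr].
\label{sup}
\end{equation}
We will show that if the function $C_X$ of every state obeys
(\ref{almost}), then $C$ obeys it with the same $b$. The maximizing state
may change with $T$, even discontinuously.

Write $u=2\pi U/\zeta(3)$. If $T_2^3\ge b\,T_1^3$ then
$u/T_1^3\ge b\,u/T_2^3$, so that
\begin{equation}
C_X(T_1)-\frac{u(X)}{T_1^3}\le
b\left[C_X(T_2)-\frac{u(X)}{T_2^3}\right].
\end{equation}
The supremum over $X$ gives (\ref{almost}). If instead
$T_1^3\le T_2^3<b\,T_1^3$, we use $0\le P(T_1)\le P(T_2)$, which follows
from (\ref{sup}). Then $C(T_1)\le(T_2/T_1)^3C(T_2)\le b\,C(T_2)$, which
completes the argument.

\section{Vector Models at Infinite $N$}

Take multiplets $\phi_i$ of $N\nu_i$ real scalars, multiplets $\psi_j$ of
$N\mu_j$ Dirac fermions, and a finite number of singlet scalars $\sigma$.
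With $\rho_i=\phi_i^2/N\nu_i$, the interaction is
\begin{equation}
L_{int}=N\,V(\rho,\sigma)+\sum_jM_j(\rho,\sigma)\,\bar\psi_j\psi_j ,
\end{equation}
where $V$ and $M_j$ are arbitrary real functions. At $N=\infty$ the free
energy is given by the homogeneous saddle point \cite{mzj},
\begin{align}
\frac{F(T)}{N}&=\inf_{\rho,\sigma}\Bigl[V+\sum_i\nu_i\,G_T(\rho_i)
+\sum_j\mu_j\,f^F_T(M_j)\Bigr],\label{saddle}\\
G_T(\rho)&=\sup_{m\ge0}\Bigl[f^B_T(m)-\tfrac12m^2\rho\Bigr].
\label{legendre}
\end{align}
Here $f^B_T$ and $f^F_T$ are the renormalized free energies of a free
boson and a free fermion, and $m^2$ is the Lagrange multiplier for
$\rho$. After renormalization $\rho_i$ takes all real values. We call the
model stable if $F(0)$ is finite. We will show that every stable model
satisfies
\begin{equation}
C(T)\le N\Bigl(\sum_i\nu_i+\frac32\sum_j\mu_j\Bigr),\qquad
C(T_1)\le\frac54\,C(T_2)\quad(T_1\le T_2).
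\label{leading}
\end{equation}

Equation (\ref{saddle}) has the form (\ref{sup}) with $X=(\rho,\sigma)$.
The cost $U/N$ is the bracket at $T=0$ minus its infimum. The pressure
$P_X$ is a sum, with positive weights, of two kinds of terms.

The fermionic terms $f^F_0-f^F_T$ are pressures of free particles of
fixed mass. Their $C$ function increases with $T$ and is at most $3/2$
\cite{cnf}.

The bosonic terms $P_\rho=G_0(\rho)-G_T(\rho)$ are pressures of the
non-linear sigma model. Since $0\le f^B_0-f^B_T\le\zeta(3)T^3/2\pi$ for
every $m$, the same bounds hold for $P_\rho$. Its $C$ function therefore
obeys $0\le C_\rho\le1$. Together with $U\ge0$, this proves the first
inequality in (\ref{leading}).

For the second one, note that
\begin{equation}
\frac{\partial f^B_T}{\partial m^2}
=-\frac{T}{4\pi}\ln\Bigl(2\sinh\frac{m}{2T}\Bigr)
\end{equation}
decreases with $m$. The supremum in (\ref{legendre}) is thus reached at
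the single point
\begin{equation}
\frac mT=2\,\mathrm{arcsinh}\Bigl(\tfrac12\,e^{-2\pi\rho/T}\Bigr).
\label{gap}
\end{equation}
By stationarity, $\partial P_\rho/\partial T$ is the entropy density of a
free boson of this mass. Let $h(m/T)$ be its ratio to the massless value.
The function $h$ is decreasing, because the entropy of each mode
decreases with its energy. Integrating from zero temperature,
\begin{equation}
C_\rho(T)=\frac{3}{T^3}\int_0^TdT'\,T'^2\,h\bigl(m(T')/T'\bigr).
\end{equation}

At $\rho=0$ the ratio $m/T$ is constant and $h=C_0=4/5$, which is
Sachdev's result \cite{sachdev}. For $\rho>0$, (\ref{gap}) shows that
$m/T$ is below this constant, so $4/5\le C_\rho\le1$ at all temperatures.
For $\rho<0$, $m/T$ decreases with $T$, so $C_\rho$ increases. Hence
every term of $P_X$ obeys (\ref{almost}) with $b=5/4$, and so does their
sum. The result of section 2 now gives the second inequality in
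(\ref{leading}).

Neither bound can be improved. The first is saturated by free massless
fields. For the second take $V=g(\rho-\rho_0)^2$ with $\rho_0>0$. As
$g\to\infty$, $C/N$ tends to $C_{\rho_0}$. By (\ref{gap}), this tends to
$1$ for $T\ll\rho_0$ and to $4/5$ for $T\gg\rho_0$.

\section{Quantum Electrodynamics}

The previous section suggests looking for a counterexample where the ACS
inequality is saturated at order $N$. Consider non-compact QED$_3$ with
an even number $N$ of massless two-component fermions,
\begin{equation}
L=\frac{1}{4e^2}F_{\mu\nu}^2+\sum_{a=1}^N
\bar\psi_a\gamma_\mu(\partial_\mu-iA_\mu)\psi_a .
\end{equation}
Flavor symmetry and parity forbid mass terms. Since $e^2/T\to0$ at high
temperature, $C_{UV}=3N/2+1$ \cite{acs}. At large $N$ the theory flows to
a conformal fixed point described by the $1/N$ expansion
\cite{ap,anw,hermele}. This standard fact is the only dynamical
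assumption that we make.

We set $T=1$ and $\alpha=e^2N/16$, so the low temperature limit is
$\alpha\to\infty$. Let $\omega=2\pi n$ be a Matsubara frequency, $q$ the
modulus of the spatial momentum, and $p^2=\omega^2+q^2$. Write the
electric and magnetic self-energies of the photon as $\alpha p(1+x)$ and
$\alpha p(1+y)$. The thermal parts $x$ and $y$ do not depend on $\alpha$.
The fermion loop gives
\begin{align}
q^2x&=\frac{16}{\pi}\int_0^\infty\frac{dk}{e^k+1}\,
\bigl[\,p-\re\sqrt R\,\bigr],\label{x}\\
p\,(x+y)&=\frac{16}{\pi}\int_0^\infty\frac{dk}{e^k+1}\,
\Bigl[1-\re\frac{p}{\sqrt R}\Bigr],\label{xy}
\end{align}
where $R=p^2-4k^2+4i\omega k$ and the root is the principal one. The free
energy is that of $N$ free fermions, plus
\begin{equation}
F_1=\frac{1}{4\pi}\sum_n\int_0^\infty q\,dq\,
\ln\bigl[(p+\alpha+\alpha x)(p+\alpha+\alpha y)\bigr],
\label{F1}
\end{equation}
plus terms of order $1/N$. The ghosts are included in (\ref{F1}), and its
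zero temperature value is to be subtracted. These formulas are Eqs.~(14),
(20) and (25) of \cite{rs}, with $N=2N_f$. We write
\begin{equation}
C=\tfrac32N+c(\alpha)+O(1/N),\qquad
c_\gamma=\lim_{\alpha\to\infty}c(\alpha).
\end{equation}

We need three properties of $x$ and $y$. The first is their behavior at
large momentum. Let $r=\re\sqrt R$. From $2r^2=|R|+p^2-4k^2$ and
$|R|^2=(p^2+4k^2)^2-16q^2k^2$ we obtain
$p^2-r^2=8q^2k^2/(p^2+4k^2+|R|)$. Therefore
\begin{equation}
x=\frac{128}{\pi}\int_0^\infty\frac{dk}{e^k+1}\,
\frac{k^2}{(p+r)(p^2+4k^2+|R|)}>0 .
\end{equation}
Since $|p^2-4k^2|\le|R|\le p^2+4k^2$, the last denominator is at least
$2p^3$. At fixed $k$ it is asymptotic to $4p^3$, uniformly in $\omega/p$.
Dominated convergence and $\int_0^\infty k^2dk/(e^k+1)=3\zeta(3)/2$ give
\begin{equation}
\lim_{p\to\infty}p^3x=\frac{48\,\zeta(3)}{\pi},
\qquad\mbox{uniformly in }\omega/p .
\label{tail}
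\end{equation}
In (\ref{xy}) the bracket is $O(k^2/p^2)$ for $k\le p/4$, because the
term linear in $k$ is imaginary. The range $k>p/4$ contributes an
exponentially small amount, because $|R|^{-1/2}\le|p^2-4k^2|^{-1/2}$ is
locally integrable. Hence $y=O(p^{-3})$ as well.

The second property is a sum rule. At fixed $\omega$, the bracket in
(\ref{xy}) is the $p$ derivative of the bracket in (\ref{x}). Thus
\begin{equation}
p\,(x+y)=\frac{\partial}{\partial p}\bigl(q^2x\bigr).
\label{deriv}
\end{equation}
Now $q^2x$ vanishes at $q=0$, where $r=|\omega|=p$, and it vanishes at
infinity by (\ref{tail}). Since $q\,dq=p\,dp$, we find
\begin{equation}
\int_0^\infty q\,dq\,(x+y)=0\qquad\mbox{for every }n .
\label{rule}
\end{equation}

The third property concerns the static modes. At $n=0$ define
$L(q)=q(1+x)$. Then (\ref{deriv}) says that $1+y=L'(q)$, and (\ref{x})
takes the familiar form (compare \cite{dm})
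\begin{equation}
L(q)=\frac{16}{\pi}\int_0^1dv\,
\ln\Bigl[2\cosh\Bigl(\frac q4\sqrt{1-v^2}\Bigr)\Bigr].
\label{L}
\end{equation}
To check it, write $\ln[2\cosh(s/2)]=s/2+\int_s^\infty dk/(e^k+1)$ with
$s=\frac q2\sqrt{1-v^2}$. The first term contributes $q$. In the second,
the set of $v$ with $s<k$ has length $1-r/q$, which reproduces $qx$.

Equation (\ref{L}) shows that $1+y>0$ for $n=0$ and $q>0$. The same holds
for all $n$, because the spectral representation of the current
correlator makes the magnetic self-energy a non-decreasing function of
$\omega^2$. All the logarithms below are therefore real.

We can now take the low temperature limit. Introduce
\begin{equation}
t=\frac{\alpha}{\alpha+p},\qquad \Phi(w)=w-\ln(1+w)\ge0 .
\end{equation}
The logarithm in (\ref{F1}) equals
$2\ln(p+\alpha)+t(x+y)-\Phi(tx)-\Phi(ty)$. Accordingly $c=c_0-c_1+c_2$,
where
\begin{align}
c_0&=\frac{2}{\pi\zeta(3)}\int_0^\infty\frac{dE}{e^E-1}
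\int_0^Es\,ds\,\arctan\frac s\alpha ,\label{c0}\\
c_1&=\frac{1}{2\zeta(3)}\sum_n\int_0^\infty q\,dq\;t\,(x+y),\\
c_2&=\frac{1}{2\zeta(3)}\sum_n\int_0^\infty q\,dq\,
\bigl[\Phi(tx)+\Phi(ty)\bigr].
\end{align}
In $c_0$ the frequency sum of $\ln(p+\alpha)$, minus its vacuum value,
has been written as an integral along the cut, as in Eq.~(33) of
\cite{rs}. The other two expressions converge absolutely at finite
$\alpha$.

The term $c_0$ equals $1$ at $\alpha=0$, as it should for a free photon.
It tends to zero as $\alpha\to\infty$, since
$\arctan(s/\alpha)\le s/\alpha$.

The term $c_1$ needs care. Setting $t=1$ would give zero by (\ref{rule}),
but absolute convergence is lost in that limit. We first integrate by
parts with (\ref{deriv}), and obtain
\begin{equation}
c_1=\frac{1}{2\zeta(3)}\int_0^\infty\frac{\alpha\,dp}{(\alpha+p)^2}\,W(p),
\qquad W(p)=\sum_{|\omega|<p}(p^2-\omega^2)\,x .
\label{c1}
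\end{equation}
The sum and the integral could be exchanged because $x>0$. By (\ref{x}),
$W$ is bounded on bounded intervals. By (\ref{tail}), at large $p$ it
becomes a Riemann sum in $v=\omega/p$, with limit
\begin{equation}
W(\infty)=\frac{48\,\zeta(3)}{\pi}\,\frac{1}{2\pi}\int_{-1}^1(1-v^2)\,dv
=\frac{32\,\zeta(3)}{\pi^2}.
\end{equation}
The weight in (\ref{c1}) has unit mass, and this mass moves to infinity
with $\alpha$. Hence $c_1\to W(\infty)/2\zeta(3)=16/\pi^2$.

In $c_2$, each $\Phi(tw)$ increases with $t$, and $t$ increases to $1$.
By monotone convergence we may set $t=1$. We conclude that
\begin{equation}
c_\gamma=-\frac{16}{\pi^2}+\frac{1}{2\zeta(3)}\sum_n\int_0^\infty q\,dq\,
\bigl[\Phi(x)+\Phi(y)\bigr].
\label{first}
\end{equation}
The integrand is positive and falls as $p^{-6}$, so the result is finite.

Most of the $n=0$ term can be extracted in closed form. Put $u=q^2$. The
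product of the two static kernels is a total derivative,
\begin{equation}
z\equiv(1+x)(1+y)=\frac{LL'}{q}=\frac{d(L^2)}{du}.
\label{z}
\end{equation}
Since $L^2-u=q^2(2x+x^2)$ vanishes at infinity, we have
$\int_0^\infty(z-1)\,du=-L(0)^2$. Using this and (\ref{rule}),
\begin{equation}
\int_0^\infty q\,dq\,\bigl[\Phi(x)+\Phi(y)\bigr]
=-\frac12\int_0^\infty du\,\ln z
=\frac12L(0)^2+\frac12\int_0^\infty du\,\Phi(z-1).
\end{equation}
With $L(0)=16\ln2/\pi$ we arrive at the exact identity
\begin{equation}
\begin{split}
c_\gamma=\frac{64\ln^22}{\pi^2\zeta(3)}-\frac{16}{\pi^2}
&+\frac{1}{4\zeta(3)}\int_0^\infty du\,\Phi(z-1)\\
&+\frac{1}{\zeta(3)}\sum_{n\ge1}\int_0^\infty q\,dq\,
\bigl[\Phi(x)+\Phi(y)\bigr].
\end{split}
\label{identity}
\end{equation}
The two constants add up to $0.9706\ldots$, and all the other terms are
positive.

It remains to find $0.03$ among the positive terms. The function
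$\ln(2\cosh\sqrt w)$ is concave, since its derivative
$\tanh\sqrt w/2\sqrt w$ decreases. The average of $1-v^2$ over $[0,1]$ is
$2/3$. Jensen's inequality applied to (\ref{L}) therefore gives
\begin{equation}
L(q)\le\frac{16}{\pi}\ln\Bigl(2\cosh\frac{q}{\sqrt{24}}\Bigr).
\end{equation}
By (\ref{z}), the average $\bar z$ of $z$ over $0\le u\le24$ obeys
\begin{equation}
\bar z=\frac{L(\sqrt{24})^2-L(0)^2}{24}
\le\frac{32}{3\pi^2}\bigl[\ln^2(2\cosh1)-\ln^22\bigr]<0.854 ,
\end{equation}
where $\ln(2\cosh1)=1.1269\ldots$. The function $\Phi$ is convex, and it
decreases on $(-1,0]$. A second use of Jensen's inequality gives
\begin{equation}
\int_0^{24}du\,\Phi(z-1)\ge24\,\Phi(-0.146)
\ge24\Bigl(\frac{0.146^2}{2}+\frac{0.146^3}{3}\Bigr)>0.28 .
\end{equation}
Dropping all other positive terms in (\ref{identity}), we obtain
\begin{equation}
c_\gamma>0.9706+\frac{0.28}{4\zeta(3)}>1.028 .
\label{bound}
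\end{equation}
This proves (\ref{main}). For all sufficiently large $N$,
$C_{IR}>C_{UV}$, and at low temperature the pressure is greater than that
of the free photon and the free fermions together. The numerical value
$1.1087$ implied by \cite{dpw} is consistent with (\ref{bound}).

The origin of the excess can be read from (\ref{z}). The plasma screens
static electric fields, which lowers the pressure. But it also replaces
the magnetic stiffness of the vacuum, linear in $q$, by a weaker one
proportional to $q^2/T$. The second effect is the larger: at $q=0$ the
product is $z=32\ln2/3\pi^2\approx0.75$. The soft magnetic fluctuations
more than make up for the loss of the free photon.

We can now comment on \cite{rs}. The numerical curve found there stays
below $c=1$ and turns down near $\alpha\approx12$, where the authors note
that the evaluation becomes difficult. Our derivation starts from the
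same formula (\ref{F1}), and shows that $c(\alpha)>1.028$ for all large
$\alpha$. It was also suggested in \cite{rs} that, at fixed $N$, the
fermion anomalous dimension changes the power of $p$ in the photon
self-energy and so suppresses the thermal terms. Current conservation
prevents this. The current has dimension exactly two, and the logarithms
from the fermion self-energy cancel against those from the vertex.

Finally, the conjecture could not be rescued by supposing that chiral
symmetry breaks at an exponentially small scale for every $N$. The broken
phase has $C_{IR}=N^2/2+1$ \cite{acs}, which is larger still.

\section{Non-Abelian and Chern-Simons Theories}

Replace $U(1)$ by a compact simple group $G$, with $N$ copies of a fixed
non-trivial representation. The quadratic action of the gauge field
consists of $\dim G$ copies of the Abelian one, with $\alpha$ multiplied
by the index of the representation. At fixed $\alpha$, the cubic and
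higher vertices carry inverse powers of $\sqrt N$ and do not contribute
at order $N^0$. Therefore
\begin{equation}
\lim_{N\to\infty}\,(C_{IR}-C_{UV})=(c_\gamma-1)\dim G>0.028\,\dim G .
\end{equation}

Next, return to $U(1)$ and add a Chern-Simons term of level $K$, with
$\kappa=8K/\pi N$ fixed. This is a mass term for the photon, so $C_{UV}$
is unchanged. We will show that there is a $\kappa_*$, positive and
finite, such that the order $N^0$ term of $C_{IR}-C_{UV}$ is positive
exactly when $|\kappa|<\kappa_*$.

The new term mixes the two polarizations and adds $\alpha^2\kappa^2$ to
the argument of the logarithm in (\ref{F1}). With
$D=(p+\alpha)^2+\alpha^2\kappa^2$, this argument becomes
\begin{equation}
D\,\bigl[1+t_1(x+y)+t_2\,xy\bigr],\qquad
t_1=\frac{\alpha(\alpha+p)}{D},\qquad t_2=\frac{\alpha^2}{D}.
\label{cs}
\end{equation}
As $\alpha\to\infty$, both $t_1$ and $t_2$ tend to
$\tau=1/(1+\kappa^2)$. We split the logarithm into three pieces as before.

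The factor $D$ gives (\ref{c0}), with $\arctan(s/\alpha)$ replaced by the
mean of $\arctan(s/\alpha\pm\kappa)$. This mean lies between $0$ and
$s/\alpha$, so the contribution vanishes in the limit.

The term $t_1(x+y)$ gives (\ref{c1}) with the weight
$-(\partial t_1/\partial p)\,dp$. Now $t_1$ is a function of $p/\alpha$,
of bounded variation, which goes from $\tau$ to $0$. The limit is thus
$16\tau/\pi^2$.

The remainder is $O(p^{-6})$ at large $p$, uniformly in $\alpha$. The
bracket in (\ref{cs}) is a convex combination of $1$, $1+x$, $1+y$ and
$(1+x)(1+y)$. Its logarithm is therefore bounded by
$|\ln(1+x)|+|\ln(1+y)|$, which is integrable at bounded $p$. Dominated
convergence gives
\begin{equation}
c_\gamma(\tau)=-\frac{16\tau}{\pi^2}+\frac{1}{2\zeta(3)}\sum_n
\int_0^\infty q\,dq\,
\Bigl\{\tau(x+y)-\ln\bigl[1+\tau(x+y+xy)\bigr]\Bigr\}.
\end{equation}
This is the function that was evaluated numerically in \cite{dpw}.

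By the same bounds $c_\gamma(\tau)$ is continuous on $[0,1]$. It is
convex, because the integrand is. It vanishes at $\tau=0$ and exceeds $1$
at $\tau=1$. Hence it exceeds $1$ exactly on an interval
$\tau_*<\tau\le1$ with $0<\tau_*<1$, as claimed. Convexity also gives
$c_\gamma(\tau)\le c_\gamma/(1+\kappa^2)$, so the violation is greatest
in the parity invariant theory.

\section{Conclusions}

We have shown that a free ultraviolet fixed point is not enough to
guarantee $C_{IR}\le C_{UV}$ in 2+1 dimensions. Gauge theories with many
massless fermions violate the inequality, each gauge field contributing
$c_\gamma>1$ in the infrared. The proof rests on the identity
(\ref{identity}), in which everything that is not known in closed form is
positive.

At leading order in $N$ a thermal $C$-theorem does survive. In all stable
vector models the free theory bounds the pressure, and $C$ is monotonic
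up to the optimal factor $5/4$.

The bound of \cite{acs} on the critical number of flavors in QED$_3$
relies on an inequality that fails in the same family of theories, so it
needs another justification. Our argument does not say whether that bound
is itself wrong, because we have not determined how large $N$ must be. It
also leaves the conjecture open in 3+1 dimensions, and for flows that end
at a free fixed point. Another open question is whether (\ref{almost})
holds, with some universal $b$, for all relativistic theories.

\end{document}
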